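# Optimal enhancement of mechanical entanglement by local Gaussian measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest entanglement that local Gaussian measurements can leave between two modes of a network. For an arbitrary mixed Gaussian state and two detection stations, each holding any number of modes, the optimum is given by a semidefinite program in three variables, and additional copies of the state do not help. With $N$ stations, the analogous program gives the optimum once $\lfloor\sqrt{N+1}\rfloor$ copies are available, and this number is sharp. In particular, with three stations one copy may yield no entanglement while two identical copies yield an arbitrarily large amount. For two mechanical oscillators driven by two-mode squeezed light in the resolved-sideband regime, we obtain the optimum in closed form and identify the optimal detection schemes.

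---

Entanglement between distant mechanical oscillators is a basic ingredient of an optomechanical network. It can be distributed by feeding two cavities with the two arms of a squeezed beam [1,2]. Li, Gröblacher and Paternostro [3] observed that measuring the light locally raises the mechanical entanglement by up to about 50%. They compared four homodyne and heterodyne arrangements numerically and found no clear ordering among them. The best local measurement was left undetermined.

This is an instance of the problem of Gaussian localizable entanglement, introduced by Fiurášek and Mišta [4,5]. They proved that homodyning is optimal for pure states and for permutation-symmetric mixed states, and reduced the case of a single measured mode to finding the roots of a high-order polynomial. Lami, Takagi and Adesso [6], and later Gao and Klco [7], studied one assisting party that holds a purification. For continuous monitoring, optimal strategies and bounds are known when the outputs can be measured jointly, and particular local schemes have been analyzed [8,9]. None of these results gives the optimum for a general mixed state with separated stations. Concerning several copies, Gaussian operations cannot distill entanglement between two parties [10,11], and Gaussian repeaters cannot raise the quantum capacity of a lossy line [12].

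Here we solve the problem for every Gaussian state with up to two stations, which includes the network of Ref. [3]. We also solve it for any number of stations when several copies are available, and find exactly how many copies are needed. Gaussian distillation turns out to remain impossible with two assisting stations and to become possible with three. For the optomechanical network with ideal detection, the optimal measurement of the output light makes the entanglement grow without bound with the input squeezing. In contrast, it stays bounded under every local Gaussian measurement of the cavity modes.

Sec. I defines the protocols and recasts their optimization as a quadratic inequality. Sec. II contains the general solution and its dependence on the number of copies. Sec. III applies it to the two-cavity network, and Sec. IV summarizes our findings. Supporting calculations are collected in an Appendix.

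## I. THE MODEL AND A VARIATIONAL PICTURE

Two target parties $A,B$ and $N$ stations $j=1,\dots,N$ share a Gaussian state. Each party holds any finite number of modes, and first moments are set to zero. We collect the quadratures $x=a+a^\dagger$ and $p=i(a^\dagger-a)$ in a vector $R$, with $[R_k,R_l]=2i\Omega_{kl}$. The covariance matrix (CM) $V$ equals the identity for the vacuum.

An operator $W=\sum_kw_kR_k$ with complex coefficients is a sum of local parts $W_X$, one for each party $X$. We define the Hermitian forms

$$
Q(W)=\tfrac12\langle\{W^\dagger,W\}\rangle=w^\dagger Vw,\qquad
K_X(W)=\tfrac12[W_X^\dagger,W_X]=i\,w_X^\dagger\Omega_Xw_X, \tag{1}
$$

and set $S=K_A-K_B$. We use three standard facts [11,13].

1. A real symmetric $V$ is a CM if and only if $Q\ge|\sum_XK_X|$ for all $W$. It is then positive definite.
2. The logarithmic negativity of a two-mode Gaussian state is $\mathcal L_N=\max[0,-\ln\tilde\nu]$, where $\tilde\nu$ is the smaller symplectic eigenvalue of the partially transposed CM. By Williamson's theorem, $\tilde\nu$ is the largest $\nu$ such that $Q\ge\nu S$ for all $W$.
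3. Homodyning commuting quadratures $M_l$ leaves the other modes in a Gaussian state whose CM does not depend on the outcome. It is the Schur complement, given by

$$
Q_{\rm cond}(W)=\min_{m_l\in\mathbb C}Q\Big(W+\sum_lm_lM_l\Big). \tag{2}
$$

A *Gaussian protocol* acts on $k$ copies of the state. Each party may add local Gaussian ancillas, apply Gaussian unitaries to all its modes, and homodyne or discard modes. Outcomes are broadcast, and later operations may depend on them in any way. These steps generate all local Gaussian operations [11]. At the end, $A$ and $B$ keep one mode each. We call $E_k$ the supremum of $\mathcal L_N$ for this pair over all protocols and all outcomes, so that post-selection is allowed. Merging outcomes cannot exceed $E_k$, because the trace norm is convex.

Our starting point is the identity

$$
e^{-E_k}=\max\Big\{\nu\in[0,1]:\ Q(W)+\sum_{j=1}^N|K_j(W)|\ge\nu S(W)\ \text{ for all }W\text{ on }k\text{ copies}\Big\}. \tag{3}
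$$

The intuition is that station $j$ must read both the real and the imaginary part of $W_j$. The unavoidable noise of this joint measurement is $|K_j|$.

To prove Eq. (3), suppose first that the inequality holds for some $\nu\le1$. Fix a protocol and a sequence of outcomes, which fixes all the settings. Postponing the measurements, the final CM is that produced by local unitaries followed by local homodyning. Let $W'$ be a linear operator on the final pair. By Eq. (2),

$$
Q_{\rm cond}(W')=Q\Big(W'+\sum_lm_lM_l\Big)
$$

for suitable $m_l$. In the Heisenberg picture, the argument on the right equals $W+\sum_XG_X$, where $W$ acts on the $k$ copies and $G_X$ on the ancillas of party $X$.

The measured quadratures commute with each other and with the retained modes. Hence $K_j(W)+K_j(G_j)=0$ at each station, and $K_X(W)+K_X(G_X)=K_X(W')$ for $X=A,B$. The ancillas of different parties are uncorrelated with each other and with the state, and obey $Q(G_X)\ge|K_X(G_X)|$. Therefore

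$$
\begin{aligned}
Q_{\rm cond}(W')&\ge Q(W)+\sum_j|K_j(W)|+|K_A(G_A)|+|K_B(G_B)|\\
&\ge\nu\,[S(W)+K_A(G_A)-K_B(G_B)]=\nu S(W').
\end{aligned}\tag{4}
$$

Every protocol thus has $\tilde\nu\ge\nu$.

Conversely, suppose that $W$ violates the inequality for some $\nu\le1$. Station $j$ adds a vacuum mode $e_j$ and takes $G_j=\sqrt{2|K_j(W)|}\,e_j$ if $K_j(W)\ge0$, and the adjoint otherwise. Then $K_j(G_j)=-K_j(W)$ and $Q(G_j)=|K_j(W)|$. The real and imaginary parts of $W_j+G_j$ now commute, and the station homodynes both. Eq. (2) and the uncertainty relation give

$$
|K_A+K_B|\le Q_{\rm cond}(W_A+W_B)\le Q+\sum_j|K_j|<\nu\,(K_A-K_B). \tag{5}
$$

As $\nu\le1$, this forces $K_A>0>K_B$. Thus $W_A$ and $W_B$ each define a single mode. The targets keep these two modes, which have $\tilde\nu<\nu$ by Eq. (5). This proves Eq. (3).

The protocol just constructed is not adaptive, as Ref. [6] found for a single helper, and it works for every outcome. When $A$ and $B$ hold one mode each, $E_1$ is therefore the Gaussian localizable entanglement of Refs. [4,5]. A station may also hold a travelling field, with continuous records understood as limits of finitely many temporal modes. The same proof then applies, with $W_j$ ranging over the field quadratures integrated against square-integrable functions.

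## II. LOCALIZING ENTANGLEMENT IN A NETWORK

The absolute values make Eq. (3) a non-convex problem. We compare it with the single-copy semidefinite program

$$
\begin{gathered}
\nu_*=\max\ \nu\quad\text{subject to}\quad 0\le\nu\le1,\quad -1\le t_j\le1,\\
V+i\,\big[(-\nu\Omega_A)\oplus\nu\Omega_B\oplus t_1\Omega_1\oplus\dots\oplus t_N\Omega_N\big]\ge0 .
\end{gathered}\tag{6}
$$

The matrix inequality says that $Q+\sum_jt_jK_j-\nu S\ge0$. For $\nu=1$ and $t_j=\pm1$, it is the positivity of the partial transpose across a cut separating $A$ from $B$. Eq. (6) interpolates between all such cuts.

Our main result is that, *for every Gaussian state,*

$$
E_k\le-\ln\nu_*\ \text{ for all }k,\qquad
E_k=-\ln\nu_*\ \text{ for }k\ge\lfloor\sqrt{N+1}\rfloor . \tag{7}
$$

*In particular, for $N\le2$ one has $E_1=E_2=\dots=-\ln\nu_*$.*

To see this, describe an operator on $k$ copies by its coefficient vectors $w^{(1)},\dots,w^{(k)}$. The copies are independent, so $Q$, $K_j$ and $S$ are linear functions of

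$$
Z=\sum_{l=1}^kw^{(l)}w^{(l)\dagger},
$$

which ranges over all positive semidefinite matrices of rank at most $k$. If $(\nu,t)$ is feasible in Eq. (6), the inequality in Eq. (3) follows from $|K_j|\ge t_jK_j$. This gives the upper bound and settles the case $\nu_*=1$.

Now take $\nu_*<\nu\le1$. For every $t\in[-1,1]^N$, the matrix in Eq. (6) has a negative eigenvalue. The function $Q(Z)+\sum_jt_jK_j(Z)-\nu S(Z)$ is affine in $t$ and in $Z$. We apply the minimax theorem to it, on the cube and on the set of positive semidefinite matrices of unit trace. This yields a $Z_0\ge0$ with

$$
Q(Z_0)+\sum_j|K_j(Z_0)|<\nu S(Z_0). \tag{8}
$$

It remains to lower the rank, for which we use the extreme-point argument of Barvinok and Pataki [14]. Consider all $Z\ge0$ on which the $N+1$ functions $Q,K_1,\dots,K_N$ take the same values as on $Z_0$. This set is convex, and compact because $V>0$. The function $S$ attains its maximum at an extreme point $Z_1$, which also satisfies Eq. (8).

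Let $\rho$ be the rank of $Z_1$. The Hermitian matrices supported on its range form a real space of dimension $\rho^2$. If $\rho^2>N+1$, this space contains a $Y\ne0$ on which all $N+1$ functions vanish. Then $Z_1\pm\epsilon Y$ belong to the set for small $\epsilon$, contradicting extremality. Hence $\rho\le\lfloor\sqrt{N+1}\rfloor$, and $Z_1$ describes an operator on that many copies. Eq. (3) gives $e^{-E_k}<\nu$, and letting $\nu\downarrow\nu_*$ proves Eq. (7).

The number of copies in Eq. (7) cannot be reduced for any $N$. More precisely, *let $N\ge3$ and $d=\lfloor\sqrt{N+1}\rfloor$. For every $\varepsilon\in(0,1)$ there is a Gaussian state, with a single mode at each of $A$ and $B$, such that*

$$
E_{d-1}=0,\qquad E_d\ge\ln(1/\varepsilon). \tag{9}
$$

It suffices to take $N=d^2-1$, since any further station can be given the vacuum. Put $\delta=\varepsilon/d$ and $L=4/\delta$, and let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\mathbb C^d$. We assign a Hermitian $d\times d$ matrix to each party:

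$$
H_A=\mathbf e_1\mathbf e_1^\dagger,\quad H_B=-\mathbf e_2\mathbf e_2^\dagger,\quad
H_j=L\,T_j\ \ (j<N),\quad H_N=-H_0-\sum_{j<N}H_j . \tag{10}
$$

Here $H_0=H_A+H_B$, and $T_1,\dots,T_{N-1}$ is a Hilbert–Schmidt orthonormal basis of the Hermitian matrices orthogonal to $\mathbb 1$ and $H_0$. The matrices of all the parties sum to zero, and those of the stations span the traceless Hermitian matrices.

Party $X$ receives one mode $a_l$ for each nonzero eigenvalue $\lambda_l$ of $H_X$, with orthonormal eigenvectors $v_l$. Let $o_l=a_l^\dagger$ if $\lambda_l>0$ and $o_l=a_l$ if $\lambda_l<0$. For $z\in\mathbb C^d$ define

$$
J(z)=\sum_l\sqrt{2|\lambda_l|}\,(v_l^\dagger z)\,o_l ,
$$

where the sum runs over the modes of all parties. The $o_l$ commute with one another, so the operator $W_\parallel=J(z)+J(z')^\dagger$ has

$$
K_X(W_\parallel)=z^\dagger H_Xz-z'^\dagger H_Xz'. \tag{11}
$$

The operators $W_\parallel$ form a subspace closed under the adjoint. The pair $(z,z')$ is determined by $W_\parallel$, because the $H_j$ have no common null vector.

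Split a general operator as $W=W_\parallel+W_\perp$, orthogonally with respect to the Euclidean norm of its coefficients, and put $n=|z|^2+|z'|^2$. For some constant $c_0$,

$$
\sum_X|K_X(W)-K_X(W_\parallel)|\le c_0\|W_\perp\|\,(\sqrt n+\|W_\perp\|)\le\delta n+\Theta\|W_\perp\|^2, \tag{12}
$$

where $\Theta=c_0+c_0^2/4\delta$. We define the state by

$$
Q(W)=2\delta n+\Theta\|W_\perp\|^2. \tag{13}
$$

This Hermitian form is invariant under $W\to W^\dagger$, so its matrix is real and symmetric. Eq. (11) gives $\sum_XK_X(W_\parallel)=0$, and Eq. (12) then gives $Q\ge|\sum_XK_X|$. Thus Eq. (13) defines a valid CM.

On $d$ copies, take $W$ to be the sum over $l$ of $J(\mathbf e_l)$ acting on copy $l$. Then $K_j=\operatorname{tr}H_j=0$, $S=2$ and $Q=2\delta d$. Eq. (3) gives $e^{-E_d}\le\delta d=\varepsilon$.

On $d-1$ copies, take any $W$ and put $U=\sum_lz^{(l)}z^{(l)\dagger}$ and $D=U-\sum_lz'^{(l)}z'^{(l)\dagger}$. Summing Eqs. (11)–(13) over the copies gives

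$$
Q+\sum_j|K_j|-S\ \ge\ \delta\operatorname{tr}U+\sum_j|\operatorname{tr}H_jD|-(D_{11}+D_{22}). \tag{14}
$$

Since $U$ has rank less than $d$, the matrix $D\le U$ has a non-positive eigenvalue. The Appendix shows that the right-hand side is then non-negative. Eq. (3) therefore holds with $\nu=1$, which completes the proof of Eq. (9).

The smallest example has three stations with two modes each, with $T_1=\sigma_x/\sqrt2$, $T_2=\sigma_y/\sqrt2$ and $H_0=\sigma_z$. It does not conflict with the bipartite no-go theorem [10,11], which only limits $E_k$ by the entanglement across cuts separating $A$ from $B$. It also differs from the superactivation of unlockable bound entanglement [15], where two states are distributed differently among the parties. Here the copies are identical and identically distributed.

## III. MAXIMIZING MECHANICAL ENTANGLEMENT

In the network of Ref. [3], $A$ and $B$ are the mechanical modes and $N=2$. The optimum therefore follows from inserting the $8\times8$ CM of that work, rescaled to our normalization, into Eq. (6). This holds for any detunings and couplings. We now evaluate the optimum analytically for identical nodes driven on the red sideband.

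In the rotating-wave approximation, with Markovian baths and a suitable choice of phases, the fluctuations obey

$$
\dot b_j=-\mu b_j+ga_j+\sqrt{2\mu}\,b_j^{\rm in},\qquad
\dot a_j=-\kappa a_j-gb_j+\sqrt{2\kappa}\,a_j^{\rm in}. \tag{15}
$$

Here $g>0$ is the linearized coupling, $\kappa$ the cavity amplitude decay rate, and $2\mu=\gamma_m$ the mechanical damping rate. The mechanical input quadratures have spectral density $h=2\bar n+1$.

Let $x_\pm=(x_1\pm x_2)/\sqrt2$, and likewise for $p_\pm$. The four optical input quadratures are white and uncorrelated. Their density is $s<1$ for $x_-,p_+$ and $s'\ge1/s$ for $x_+,p_-$. A pure two-mode squeezed input has $s=e^{-2r}$, and symmetric distribution losses only change $s$ and $s'$.

We consider the stationary state at time $0$ in two situations. In the first, the stations hold the cavity modes, as in the calculation of Ref. [3]. In the second, they hold the outputs $\sqrt{2\kappa}\,a_j-a_j^{\rm in}$ at all times $\tau<0$, collected with efficiency $\eta>0$.

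Eq. (15) has real coefficients, so $x_\pm$ and $p_\pm$ form four uncorrelated channels. An operator $W$ has a component $u=(\beta,F)$ in each channel. Here $\beta$ is the mechanical coefficient and $F$ the optical one, which is a number in the first situation and a function of $\tau$ in the second. A channel with input density $\sigma$ contributes a Hermitian form $q_\sigma(u)$ to $Q$, and $q_{s'}\ge q_s$. In terms of

$$
u_\pm=(u_{x_-}\pm iu_{p_+})/\sqrt2,\qquad u'_\pm=(u_{x_+}\pm iu_{p_-})/\sqrt2,
$$

Eq. (1) gives

$$
\begin{aligned}
Q&=q_s(u_+)+q_s(u_-)+q_{s'}(u'_+)+q_{s'}(u'_-),\\
S&=|\beta_+|^2-|\beta_-|^2+|\beta'_+|^2-|\beta'_-|^2,\\
K_1-K_2&=\|F_+\|^2-\|F_-\|^2+\|F'_+\|^2-\|F'_-\|^2 .
\end{aligned}\tag{16}
$$

The choice $t_1=-t_2=t\in[0,1]$ thus satisfies the matrix inequality in Eq. (6) whenever

$$
q_s(\beta,F)\pm\big(t\|F\|^2-\nu|\beta|^2\big)\ge0\quad\text{for all }(\beta,F)\text{ and both signs}. \tag{17}
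$$

If this holds with $\nu>1$, it also holds for the pair $(t/\nu,1)$. In every case, Eq. (17) proves $E_k\le\max[0,-\ln\nu]$.

To compute $q_s$, we split the mechanical noise density as $h=s+(h-s)$. When both inputs have density $s$, the two modes have CM $s\mathbb 1$, and the past output is white with density $s$ and uncorrelated with them (see the Appendix). The excess noise adds the independent classical process

$$
\dot\zeta_b=-\mu\zeta_b+g\zeta_a+\sqrt{2\mu(h-s)}\,\xi,\qquad \dot\zeta_a=-\kappa\zeta_a-g\zeta_b, \tag{18}
$$

where $\xi$ is unit white noise.

We begin with the cavity modes. Here $q_s=m|\beta|^2+2c\,\mathrm{Re}(\beta^*F)+f|F|^2$, with

$$
(m-s,\ c,\ f-s)=\frac{\mu(h-s)}{(\kappa+\mu)(g^2+\kappa\mu)}\,\big(g^2+\kappa^2+\kappa\mu,\ -\kappa g,\ g^2\big). \tag{19}
$$

*The optimum over all Gaussian protocols is $E_k=\max[0,-\ln\nu_{\rm cav}]$, where*

$$
\nu_{\rm cav}=m-\frac{c^2}{f+\min(1,t_0)},\qquad t_0=\sqrt{f\,(f-c^2/m)}. \tag{20}
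$$

Indeed, take $t=\min(1,t_0)$ and $\nu=\nu_{\rm cav}$ in Eq. (17). The two $2\times2$ matrices have determinants $0$ and $2m(t_0^2-t^2)/(f+t)\ge0$. Each has a positive diagonal entry, so both are positive semidefinite.

For attainability, fact 2 of Sec. I implies $\tilde\nu^2\le\mathrm{Var}(x_-)\mathrm{Var}(p_+)$. Heterodyning both cavities makes both variances equal to $m-c^2/(f+1)$, which attains Eq. (20) when $t_0\ge1$. Homodyning $x_1$ and $x_2$ gives variances $m-c^2/f$ and $m$. Their geometric mean is $mt_0/f=m-c^2/(f+t_0)$, which attains Eq. (20) when $t_0\le1$.

In this regime, the ordering sought in Ref. [3] is thus decided by the single number $t_0$. In any regime, Eq. (2) shows that adding a detector cannot lower the entanglement, so we do not recover the advantage of one-sided over two-sided heterodyning reported there. Eq. (19) also imposes a ceiling:

$$
\nu_{\rm cav}\ge m-\frac{c^2}{f-s}=s+\frac{\mu(h-s)}{\kappa+\mu}\ge\frac{\mu h}{\kappa+\mu}. \tag{21}
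$$

The entanglement obtainable from the cavity modes is bounded independently of the squeezing and the coupling. It vanishes when $\bar n\gamma_m\ge\kappa$.

We now turn to the output light. With $s_\eta=\eta s+1-\eta$,

$$
q_s(\beta,F)=s|\beta|^2+s_\eta\|F\|^2+\Big\langle\Big|\beta\zeta_b(0)+\sqrt{2\kappa\eta}\int_{-\infty}^0F\zeta_a\,d\tau\Big|^2\Big\rangle. \tag{22}
$$

Let

$$
P(\Gamma)=\min_F\Big[\Big\langle\Big|\zeta_b(0)+\int_{-\infty}^0F\zeta_a\,d\tau\Big|^2\Big\rangle+\frac{\|F\|^2}{\Gamma}\Big] \tag{23}
$$

be the least error in estimating $\zeta_b$ from a record of $\zeta_a$ corrupted by white noise of density $1/\Gamma$. Without a record, $P(0)=m-s$. The Appendix gives

$$
\begin{gathered}
P(\Gamma)=\frac y\Gamma\Big[1+\frac{(2\kappa+y)(\kappa+\mu+y)}{2g^2}\Big],\\
y=\Big[(\kappa+\mu)^2-2a_0+2\sqrt{a_0^2+2\mu g^2(h-s)\Gamma}\,\Big]^{1/2}-\kappa-\mu,
\end{gathered}\tag{24}
$$

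where $a_0=g^2+\kappa\mu$.

*The optimum over all Gaussian protocols on the output light is $E_k=\max[0,-\ln\nu_{\rm out}]$, where*

$$
\nu_{\rm out}=s+P(\Gamma_*),\qquad\Gamma_*=\kappa\eta/s_\eta . \tag{25}
$$

This covers adaptive detection, local squeezers, and coherent storage of the light before it is measured.

For the bound, take $t=s_\eta$ in Eq. (17). The inequality with the lower sign is immediate from Eq. (22). With the upper sign, the coefficient of $\|F\|^2$ becomes $2s_\eta$. By Eq. (23), that inequality holds exactly when $\nu\le s+P(\Gamma_*)$.

To approach the bound, let the stations use local oscillators with opposite detunings $\pm\Lambda$, so that they record $x_1\cos\Lambda\tau-p_1\sin\Lambda\tau$ and $x_2\cos\Lambda\tau+p_2\sin\Lambda\tau$. The difference of the currents, divided by $\sqrt2$, is $I=x_-\cos\Lambda\tau-p_+\sin\Lambda\tau$. Consider

$$
W=\frac{x_-^{\rm mech}-ip_+^{\rm mech}}{\sqrt2}+\sqrt2\int_{-\infty}^0F(\tau)\,e^{i\Lambda\tau}I(\tau)\,d\tau . \tag{26}
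$$

It has $u_+=(1,F)$, $u_-=(0,Fe^{2i\Lambda\tau})$ and $u'_\pm=0$, so that $S=1$. Eqs. (2), (16) and (22) give

$$
\tilde\nu\le q_s(1,F)+s_\eta\|F\|^2+2\kappa\eta\Big\langle\Big|\int_{-\infty}^0Fe^{2i\Lambda\tau}\zeta_a\,d\tau\Big|^2\Big\rangle . \tag{27}
$$

For the optimal filter $F$, the first two terms add up to $\nu_{\rm out}$. The spectrum of $\zeta_a$ is bounded and decays at high frequency, so the last term vanishes as $\Lambda\to\infty$ by dominated convergence. This proves Eq. (25).

Physically, the optimal scheme is a heterodyne measurement whose image bands are themselves entangled. Squeezed image bands are a known means of reducing heterodyne noise [16]. Here the source already supplies them, and Eq. (25) shows that no local Gaussian scheme does better. In practice, $\Lambda$ must exceed the linewidths of the node and of the filter while remaining well below the squeezing bandwidth and the mechanical frequency.

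Other schemes follow from Eqs. (2) and (22). Fixed-phase homodyning reads $x_-$ with noise $s_\eta$ and learns nothing about $p_+$. Projection onto coherent states reads both with noise $s_\eta+1$. A non-local Bell measurement reads both with noise $s_\eta$. The table compares them. Its last column evaluates the fast-cavity formula, Eq. (28) below, at $s=0.1$, $\eta=1$, $C=10$ and $\bar n=5$.

| Measurement of the output | $\tilde\nu$ | $\mathcal L_N$ |
|---|---|---|
| None | $s+P(0)$ | $0$ |
| Coherent-state projection | $s+P\big(2\kappa\eta/(1+s_\eta)\big)$ | $0.29$ |
| Fixed-phase homodyne | $\sqrt{[s+P(2\Gamma_*)][s+P(0)]}$ | $0.44$ |
| **Optimal local** | $s+P(\Gamma_*)$ | $0.76$ |
| Non-local Bell | $s+P(2\Gamma_*)$ | $0.97$ |

Eq. (23) implies $P(\Gamma)\le2P(2\Gamma)$. The local optimum is therefore always within $\ln2$ of the Bell measurement.

For $\eta=1$ and $s=e^{-2r}$ we have $\Gamma_*=\kappa e^{2r}$, and Eq. (24) gives $P\propto\Gamma^{-1/4}$ at large $\Gamma$. Within the model, the optimum thus grows as $r/2+O(1)$ at every temperature and coupling. Fixed-phase homodyning gives $r/4+O(1)$, while measurements of the cavity modes saturate according to Eq. (21).

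Finally, take the fast-cavity limit $\kappa\to\infty$ at fixed cooperativity $C=g^2/\kappa\mu$ and fixed $\Gamma/\kappa$. Eq. (24) reduces to the positive root of

$$
(1+C)P+\frac{C\Gamma}{2\kappa}P^2=h-s. \tag{28}
$$

The condition $P(\Gamma_*)<1-s$ then shows that the oscillators can be entangled by a Gaussian protocol if and only if

$$
2\bar n<C(1-s)\,\frac{1+s_\eta}{2s_\eta}. \tag{29}
$$

Without losses, this reads $2\bar n<C\sinh2r$. Without measurement the condition is $2\bar n<C(1-s)$. Measuring the cavity modes does not improve on the latter, because $c\to0$ in this limit. For $s=0.1$ and $\eta=0.9$, the optimal measurement raises the tolerable thermal occupation by a factor of about $3.1$.

## IV. CONCLUSIONS

We have reduced the optimal localization of entanglement by Gaussian operations to a semidefinite program. It is exact on a single copy for up to two stations, and on $\lfloor\sqrt{N+1}\rfloor$ copies in general. With one copy fewer, the localizable entanglement can drop from an arbitrarily large value to zero. These statements hold for arbitrary mixed multimode Gaussian states, with entanglement measured on a single output pair.

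For identical resolved-sideband nodes with white-noise inputs, either double homodyning or double heterodyning is optimal on the cavity modes. On the output light, the optimum is approached with oppositely detuned local oscillators, and a fast cavity has the exact threshold in Eq. (29). Our bounds do not apply to non-Gaussian measurements, which can localize more entanglement in some cases [4,5].

## APPENDIX

*Positivity of Eq. (14).* Write $D=\alpha\mathbb 1+\alpha'H_0+D_\perp$, with $D_\perp=\sum_{j<N}\operatorname{tr}(T_jD)\,T_j$. Put $\Delta=\sum_{j<N}|\operatorname{tr}H_jD|$, so that $\|D_\perp\|\le\Delta/L$ in operator norm.

If $\Delta\ge D_{11}+D_{22}$, there is nothing to prove. Otherwise $\Delta<D_{11}+D_{22}\le\operatorname{tr}U$. The smallest eigenvalue of $\alpha\mathbb 1+\alpha'H_0$ is $\alpha-|\alpha'|$. Since $D$ has a non-positive eigenvalue, $\alpha\le|\alpha'|+\|D_\perp\|$. Moreover $H_0=-\sum_{j=1}^NH_j$, so

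$$
2|\alpha'|=|\operatorname{tr}H_0D|\le\sum_{j=1}^N|\operatorname{tr}H_jD| .
$$

Combining these bounds,

$$
D_{11}+D_{22}\le2\alpha+2\|D_\perp\|\le2|\alpha'|+4\|D_\perp\|\le\sum_{j=1}^N|\operatorname{tr}H_jD|+\frac4L\operatorname{tr}U. \tag{A-1}
$$

As $4/L=\delta$, this is the required inequality.

*Equal input densities.* One channel of Eq. (15) has drift matrix and noise matrix

$$
\mathsf A=\begin{pmatrix}-\mu&g\\-g&-\kappa\end{pmatrix},\qquad\mathsf B=\mathrm{diag}(\sqrt{2\mu},\sqrt{2\kappa}).
$$

They satisfy $\mathsf A+\mathsf A^T+\mathsf B\mathsf B^T=0$, so inputs of density $s$ produce the stationary CM $s\mathbb 1$. For $\tau'>\tau$, the symmetrized correlation of the modes at time $\tau'$ with the output at time $\tau$ is

$$
e^{\mathsf A(\tau'-\tau)}\big(s\sqrt{2\kappa}\,\mathbb 1-s\mathsf B\big)(0,1)^T=0. \tag{A-2}
$$

Outputs at different times are then uncorrelated as well, and the output is white with density $s$.

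*The filtering error.* The error covariance of $(\zeta_b,\zeta_a)$ in Eq. (23) has entries $P,\Sigma_{ab},\Sigma_{aa}$, which obey the stationary Kalman–Bucy equations [17]:

$$
\begin{aligned}
-2\mu P+2g\Sigma_{ab}+2\mu(h-s)&=\Gamma\Sigma_{ab}^2,\\
g\Sigma_{aa}-gP-(\kappa+\mu)\Sigma_{ab}&=\Gamma\Sigma_{ab}\Sigma_{aa},\\
-2g\Sigma_{ab}-2\kappa\Sigma_{aa}&=\Gamma\Sigma_{aa}^2 .
\end{aligned}\tag{A-3}
$$

At $\Gamma=0$ the solution is Eq. (19). For $\Gamma>0$, set $y=\Gamma\Sigma_{aa}\ge0$ and $\ell=\kappa y+y^2/2$. The third equation gives $\Sigma_{ab}=-\ell/(g\Gamma)$, and the second then gives the first line of Eq. (24). Multiplying the first equation by $g^2\Gamma$ yields

$$
\begin{aligned}
2\mu g^2(h-s)\Gamma&=2g^2(\mu y+\ell)+2\mu\ell(\kappa+\mu+y)+\ell^2\\
&=(a_0+\mu y+\ell)^2-a_0^2 .
\end{aligned}\tag{A-4}
$$

Since $\mu y+\ell=(\kappa+\mu)y+y^2/2$ increases with $y$, there is a unique non-negative root. It is the second line of Eq. (24).
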